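# A short proof of the classification of Lagrangian subcategories of twisted quantum doubles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naidu and Nikshych proved that the Lagrangian subcategories of $\operatorname{Rep}D^\omega(G)$ correspond to pairs $(H,B)$, where $H$ is a normal abelian subgroup of $G$ on which $\omega$ is cohomologically trivial and $B$ is a $G$-invariant alternating $\omega$-bicharacter on $H$. We prove this directly from the definition of $D^\omega(G)$. One direction is the trace of an explicit idempotent. The other is the fact that two operators whose tensor product is the identity are scalars.

## 1. The theorem

Let $k$ be an algebraically closed field of characteristic $0$, let $G$ be a finite group, and let $\omega\in Z^3(G,k^\times)$ be normalized. Write $a^x=x^{-1}ax$, and put

$$\beta_a(x,y)=\frac{\omega(a,x,y)\,\omega(x,y,a^{xy})}{\omega(x,a^x,y)},\qquad 
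\Upsilon_x(a,b)=\frac{\omega(x,a,b)\,\omega(xax^{-1},xbx^{-1},x)}{\omega(xax^{-1},x,b)}.$$

We recall the twisted double and its ribbon structure [DPR, AC]. Our conventions for modules agree with [DS, §2.1].

The algebra $D=D^\omega(G)$ is semisimple, with basis $p_a\bar x$ for $a,x\in G$. The $p_a$ are orthogonal idempotents with sum $1$, the $\bar x$ are invertible, $\bar 1=1$, and

$$p_a\bar x=\bar x\,p_{a^x},\qquad p_a\bar x\,\bar y=\beta_a(x,y)\,p_a\overline{xy}.\tag{1}$$

Thus a module $V$ is graded by $V_a=p_aV$, and $\bar xV_a=V_{xax^{-1}}$. The tensor product is that of graded spaces, and the unit is $k$ in degree $1$ with trivial action. The associator is $v\otimes(w\otimes z)\mapsto\omega(a,b,g)\,(v\otimes w)\otimes z$ on vectors of degrees $a,b,g$. For $v\in V_a$ and $w\in W_b$, the action, braiding and twist are

$$\bar x(v\otimes w)=\Upsilon_x(a,b)\,\bar xv\otimes\bar xw,\qquad c(v\otimes w)=\bar aw\otimes v,\qquad \theta(v)=\bar av.\tag{2}$$

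As in every ribbon category, $\theta_{V\otimes W}=c_{W,V}\,c_{V,W}\,(\theta_V\otimes\theta_W)$.

The *dimension* of a fusion subcategory is the sum of $(\dim_kV)^2$ over its simple objects, so $\operatorname{Rep}D$ has dimension $|G|^2$. A fusion subcategory is *Lagrangian* if it has dimension $|G|$ and $\theta$ is the identity on it.

Call $(H,B)$ an *admissible pair* if $H$ is a normal abelian subgroup of $G$ and $B:H\times H\to k^\times$ is a *$G$-invariant alternating $\omega$-bicharacter*. This means that for all $a,g,h\in H$ and $x\in G$:

- **(B1)** $B(a,h)B(h,a)=1$.
- **(B2)** $B(a,a)=1$.
- **(B3)** $B(a,g)B(a,h)=\beta_a(g,h)\,B(a,gh)$.
- **(B4)** $B(a^x,h)=\kappa_x(a,h)\,B(a,xhx^{-1})$, where $\kappa_x(a,h)=\dfrac{\beta_a(x,h)\,\beta_a(xh,x^{-1})}{\beta_a(x,x^{-1})}$.

Let $\mathcal L(H,B)$ be the full subcategory of modules $V$ such that

$$V_a=0\ \text{ for }a\notin H,\qquad \bar hv=B(a,h)\,v\ \text{ for }a,h\in H,\ v\in V_a.$$

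**Theorem** (Naidu–Nikshych [NN, Theorem 1.2]). *The map $(H,B)\mapsto\mathcal L(H,B)$ is a bijection from admissible pairs to Lagrangian subcategories of $\operatorname{Rep}D^\omega(G)$. For every admissible pair, $\omega|_{H\times H\times H}$ is cohomologically trivial.*

The case $\omega=1$ is [NN, Theorem 1.1].

## 2. Earlier proofs, and what is new

I know of three earlier approaches.

1. **Modular data.** The proof in [NN] starts from the list of simple objects and the twisted $S$-matrix of Coste, Gannon and Ruelle [CGR] (see [GM] for a derivation). It uses Müger's centralizer theory [Mü], estimates for projective characters, projective Clifford theory, and several computations with cocycle identities. Naidu, Nikshych and Witherspoon [NNW] extended this method to all fusion subcategories.

2. **Equivariantization.** Galindo and Jones [GJ] classify the fusion subcategories of any equivariantization, a result they also credit to A. Levin, and they recover [NNW]. This is the shortest earlier route I know. It rests on the equivalence between equivariantization and de-equivariantization, on equivariantization in stages, and on étale algebras. The Lagrangian subcategories must then be picked out of the resulting list.

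3. **Hopf quotients.** Arreola and Gelaki [AG] treat finite group schemes in any characteristic, with $\omega=1$, and remark that the twisted case can be handled similarly. They classify all Hopf quotients of $D(G)$ and then test centralization with the $R$-matrix.

The last three papers cited above prove more general results than ours in other directions. What is new here is a proof of the Theorem, for all $G$ and $\omega$, that needs none of this machinery. The bijection is proved in Steps 1 and 2 below from the structure recalled in §1, Wedderburn's theorem and linear algebra. We never determine the simple modules, construct a quotient (quasi-)Hopf algebra, or manipulate the $3$-cocycle identity.

Some ingredients are borrowed. The description of the subcategories by scalar actions, and the reading of (B4) as invariance under conjugation in $D$, appear as remarks in [NNW, §§3, 5]. The use of the braiding in place of the $S$-matrix is shared with [AG]. Step 3 reproves a classical fact that [NN] quotes from Eilenberg and Mac Lane [EM]. It uses a familiar construction of algebras from invertible objects (compare [FRS]).

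## 3. Proof

### The conditions on $B$ as relations in $D$

Let $H$ be a normal abelian subgroup and $B:H\times H\to k^\times$ any function. For $a,h\in H$ put

$$u(a,h)=B(a,h)^{-1}\,p_a\bar h .$$

This element commutes with every $p_b$, because $a^h=a$. A module supported on $H$ lies in $\mathcal L(H,B)$ exactly when each $u(a,h)$ acts as the identity in degree $a$.

By (1), condition (B3) is equivalent to

$$u(a,g)\,u(a,h)=u(a,gh).\tag{U1}$$

Also by (1), $p_{a^x}\bar x^{-1}=\beta_a(x,x^{-1})^{-1}p_{a^x}\overline{x^{-1}}$. Therefore

$$\bar x\,(p_{a^x}\bar h)\,\bar x^{-1}=\beta_a(x,x^{-1})^{-1}\,p_a\bar x\,\bar h\,\overline{x^{-1}}=\kappa_x(a,h)\,p_a\overline{xhx^{-1}}.\tag{3}$$

So (B4) says that $\bar x\,u(a^x,h)\,\bar x^{-1}=u(a,xhx^{-1})$. Replacing $h$ by $h^x$, we see that it is equivalent to

$$\bar x^{-1}u(a,h)\,\bar x=u(a^x,h^x).\tag{U2}$$

### Step 1. If $(H,B)$ is admissible, then $\mathcal L=\mathcal L(H,B)$ is Lagrangian and determines $(H,B)$

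*Closure.* Condition (B3) gives $B(a,1)=1$, so $B(1,h)=1$ and $\mathcal L$ contains the unit. It is clearly closed under direct sums and submodules. For $a,b,h\in H$, the formulas defining $\Upsilon_h(a,b)$ and $\beta_h(a,b)$ coincide. Hence (B1) and (B3) give

$$\Upsilon_h(a,b)\,B(a,h)\,B(b,h)=B(ab,h).\tag{4}$$

By (2), this shows that $\mathcal L$ is closed under tensor products.

For $V\in\mathcal L$, the evaluation $V^*\otimes V\to k$ is a module map that pairs $(V^*)_{a^{-1}}$ perfectly with $V_a$. So $V^*$ is supported on $H$, and $\bar h$ acts on $(V^*)_{a^{-1}}$ by $\big(\Upsilon_h(a^{-1},a)B(a,h)\big)^{-1}$. This scalar is $B(a^{-1},h)$ by (4). Thus $\mathcal L$ is a fusion subcategory. Its twist is trivial by (B2).

*Dimension.* Put

$$e_a=\frac1{|H|}\sum_{h\in H}u(a,h),\qquad e=\sum_{a\in H}e_a .$$

By (U1), $u(a,h)e_a=e_a$, so the $e_a$ are idempotents. They are orthogonal because the $p_a$ are. By (U2), $\bar x^{-1}e_a\bar x=e_{a^x}$. Hence $e$ is a central idempotent.

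Clearly $e$ acts as the identity on every object of $\mathcal L$. Conversely, suppose $e$ acts as the identity on $V$. Then $V$ is supported on $H$, and $V_a=e_aV$ is fixed pointwise by every $u(a,h)$. So $\mathcal L$ is the category of modules over the semisimple algebra $eD$. By Wedderburn's theorem,

$$\dim\mathcal L=\dim_keD=\operatorname{Tr}(e),$$

where $\operatorname{Tr}$ is the trace of left multiplication on $D$.

The element $p_a\bar h$ sends the basis vector $p_b\bar y$ to a multiple of $p_a\overline{hy}$, so it has trace $0$ when $h\ne1$. The remaining term $u(a,1)=p_a$ has trace $|G|$. Thus $\operatorname{Tr}(e_a)=|G|/|H|$ and $\operatorname{Tr}(e)=|G|$. So $\mathcal L$ is Lagrangian.

*Injectivity.* The module $eD\in\mathcal L$ has the nonzero component $e_aD$ in each degree $a\in H$. So $H$ is the set of degrees occurring in $\mathcal L$, and $B(a,h)$ is the scalar by which $\bar h$ acts in degree $a$.

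### Step 2. Every Lagrangian subcategory $\mathcal S$ is some $\mathcal L(H,B)$

Let $V$ be the direct sum of the simple objects of $\mathcal S$, and let $H=\{a:V_a\ne0\}$. This nonempty set is closed under products because $V\otimes V\in\mathcal S$. It is closed under conjugation because $\bar xV_a=V_{xax^{-1}}$. So it is a normal subgroup.

The twists of $V$ and $V\otimes V$ are trivial, so $c_{V,V}^2=\mathrm{id}$. By (2), this says

$$\overline{aba^{-1}}\,v\otimes\bar aw=v\otimes w\qquad(a,b\in H,\ v\in V_a,\ w\in V_b).$$

Comparing degrees in the second factor gives $aba^{-1}=b$, so $H$ is abelian. The equation now reads

$$\bar b|_{V_a}\otimes\bar a|_{V_b}=\mathrm{id}.$$

If the tensor product of two operators on nonzero spaces is the identity, then they are mutually inverse scalars. Hence $\bar b$ acts on $V_a$ by a scalar $B(a,b)$, and (B1) holds. Condition (B2) is the equation $\theta_V=\mathrm{id}$.

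Form the elements $u(a,h)$ from this $B$. Each acts as the identity on $V_a$. The two sides of (U1) are multiples of the same basis vector of $D$, and both act as the identity on $V_a\neq0$. So they are equal. The same argument proves (U2), using (3) and $V_{a^x}\ne0$.

Thus $(H,B)$ is admissible, and $\mathcal S\subseteq\mathcal L(H,B)$ by construction. Both categories have dimension $|G|$, so they are equal. This proves the bijection.

### Step 3. The restriction of $\omega$ to $H$ is a coboundary

Write $d\mu(a,b,g)=\dfrac{\mu(b,g)\,\mu(a,bg)}{\mu(ab,g)\,\mu(a,b)}$. Using only (B1)–(B3), we construct $\mu:H\times H\to k^\times$ with

$$d\mu=\omega|_{H\times H\times H},\qquad B(a,b)=\mu(b,a)/\mu(a,b).\tag{5}$$

Consider $H$-graded vector spaces with the associator of §1. Put $\sigma(v\otimes w)=B(b,a)\,w\otimes v$ for $v,w$ of degrees $a,b$. The hexagon axiom for $\sigma$ is (4), and $\sigma^2=\mathrm{id}$ is (B1). So this is a symmetric monoidal category. As usual, Mac Lane's coherence theorem lets us suppress its associators.

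Let $h\in H$ have order $n$, and let $X$ be a line of degree $h$. Choose an isomorphism $f:X^{\otimes n}\to k$. By (B2), $\sigma$ is the identity on every pair of tensor powers of $X$. Naturality of $\sigma$ therefore gives $f\otimes\mathrm{id}_X=\mathrm{id}_X\otimes f$. So applying $f$ to $n$ consecutive factors of $X^{\otimes m}$ gives the same map whichever factors are chosen.

It follows that $A_h=\bigoplus_{0\le i<n}X^{\otimes i}$ is an associative, commutative algebra in this category. Its product is concatenation, followed by $f$ when the length is at least $n$.

Write $H=\langle h_1\rangle\times\dots\times\langle h_r\rangle$. The tensor product $A_{h_1}\otimes\dots\otimes A_{h_r}$ is again an associative, commutative algebra. Its component in each degree $a\in H$ is a line $kt_a$. Multiplication of these lines is an isomorphism, so $t_at_b=\mu(a,b)\,t_{ab}$ with $\mu(a,b)\ne0$. Associativity and commutativity read

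$$t_a(t_bt_g)=\omega(a,b,g)\,(t_at_b)t_g,\qquad t_at_b=B(b,a)\,t_bt_a .$$

These are the two equations in (5). The Theorem is proved. ∎

## 4. Complements

Nothing in this section is used above.

### Agreement with the conventions of [NN]

In [NN], condition (B4) is imposed only for $a$ in a set of conjugacy class representatives. This is equivalent to our condition. Indeed, $\bar x\bar y=t\,\overline{xy}$, where $t=\sum_b\beta_b(x,y)p_b$ is invertible and commutes with $u(a,h)$. So if (U2) holds at $a$, then

$$\bar y^{-1}u(a^x,h^x)\,\bar y=\overline{xy}^{\,-1}u(a,h)\,\overline{xy}=u(a^{xy},h^{xy}),$$

which is (U2) at $a^x$.

The subcategory in [NN] is spanned by the simple modules $V$ that are supported on the class of a representative $a\in H$ and for which each $\bar h$, $h\in H$, has trace $B(a,h)\dim V_a$ on $V_a$. This says that the representation $h\mapsto u(a,h)$ of $H$ on $V_a$ is trivial. By (U2), the same then holds in all conjugate degrees. So their subcategory is $\mathcal L(H,B)$.

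### The parametrization by cochains

For their applications, Naidu and Nikshych convert $B$ into a cochain, at the cost of two further long computations [NN, §4.2]. These can also be avoided.

Fix a normal abelian subgroup $H$, and consider the solutions $\mu$ of $d\mu=\omega|_{H\times H\times H}$ modulo coboundaries. For $x\in G$ write $a'=xax^{-1}$, and put

$$\varphi_x(a,b)=\Upsilon_x(a,b)\,\mu(a',b')/\mu(a,b).$$

The associator commutes with $\bar x$, which means that $d\Upsilon_x(a,b,g)=\omega(a,b,g)/\omega(a',b',g')$. So $\varphi_x$ is a $2$-cocycle on $H$. The class of $\mu$ is called *$G$-invariant* if every $\varphi_x$ is a coboundary.

**Proposition** ([NN, §4.2]). *The formula $B(a,b)=\mu(b,a)/\mu(a,b)$ gives a bijection from $G$-invariant classes $[\mu]$ to functions $B$ such that $(H,B)$ is admissible.*

*Proof.* Conditions (B1) and (B2) are clear. Substitute $\omega=d\mu$ in the definition of $\beta_a(g,h)$. Six of the twelve factors cancel, and what remains is (B3). By Step 3, every $B$ satisfying (B1)–(B3) arises from some $\mu$.

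A $2$-cocycle on $H$ is a coboundary if and only if it is symmetric, because a commutative twisted group algebra has a one-dimensional module. So $B$ and $[\mu]$ determine each other. For the same reason, $[\mu]$ is $G$-invariant if and only if

$$\Upsilon_x(a,b)\,B(a,b)=\Upsilon_x(b,a)\,B(a',b')\qquad(x\in G,\ a,b\in H).\tag{6}$$

Take nonzero vectors $v,w$ of degrees $a,b$ in the regular module. The equation $\bar x\,c(w\otimes v)=c\big(\bar x(w\otimes v)\big)$ reads

$$\Upsilon_x(a,b)\;\bar x\bar bv\otimes\bar xw=\Upsilon_x(b,a)\;\overline{b'}\,\bar xv\otimes\bar xw.$$

By (3), $\bar x\bar bv=\kappa_x(a',b)\,\overline{b'}\,\bar xv$. Hence $\kappa_x(a',b)=\Upsilon_x(b,a)/\Upsilon_x(a,b)$, and (6) is (B4). ∎

Naidu [Na, Theorem 3.4] showed that these pairs $(H,[\mu])$ classify the indecomposable $\mathrm{Vec}_G^\omega$-module categories with pointed dual. The applications to Morita equivalence in [NN] are deduced there from the Theorem and the Proposition, together with [Na] and [DGNO]. I claim no change to those deductions.
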